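\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dm}{d}
\DeclareMathOperator{\arity}{a}
\DeclareMathOperator{\tp}{tp}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\subfin}{\subseteq_{\mathrm{fin}}}
\newcommand{\strong}{\leqslant}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\ba}{\bar{\alpha}}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}[lemma]{Observation}
\newtheorem*{question*}{Question}

\title{The pregeometries of flat strongly minimal sets}
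\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the pregeometries of flat strongly minimal sets. If such a set is non-disintegrated and $\acl(\emptyset)$ is infinite, then its pregeometry is the generic structure of a class of finite flat pregeometries determined by Mason's $\alpha$-function. In particular, it is a model of Mermelstein's $\omega$-stable theory of the generic flat pregeometry.

We deduce that every non-disintegrated flat strongly minimal set of finite arity has, after naming finitely many elements, the pregeometry of one of Hrushovski's constructions. We show that this fails in unbounded arity, and that there are exactly $2^{\aleph_0}$ geometric equivalence types of flat strongly minimal sets.
\end{abstract}
\maketitle

\section{Introduction}

Mermelstein \cite{Mer} proved that the pregeometries of Hrushovski's hypergraph constructions are generic structures, and that they share one $\omega$-stable theory $T$. We show that neither conclusion depends on the construction: both hold for \emph{every} non-disintegrated flat strongly minimal set in which $\acl(\emptyset)$ is infinite. This yields a complete isomorphism invariant for these pregeometries. Using the invariant, we determine which flat strongly minimal sets are geometrically equivalent to one of Hrushovski's, and we construct continuum many that are not.

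\medskip
Flatness was isolated by Hrushovski \cite{Hns} as the property of his counterexample to Zilber's conjecture that prevents it from interpreting an infinite group. Call two countable saturated strongly minimal sets \emph{geometrically equivalent} if their geometries become isomorphic after localizing each at a finite set. Hrushovski asked whether there is more than one geometric equivalence type of flat strongly minimal set.

The known answers concern particular constructions. For $3\leq n\leq\omega$, let $\GG_n$ be the pregeometry of Hrushovski's non-collapsed construction for hypergraphs whose edges have size at most $n$. Evans and Ferreira showed that the $\GG_n$ are pairwise inequivalent \cite{EF1}, and that each strongly minimal set built in \cite{Hns} is equivalent to one of them \cite{EF2}. They asked for a characterization of the $\GG_n$ by flatness and a homogeneity assumption, and Evans \cite[Section 7.1]{Evans} asked whether homogeneous flat geometries can be classified. Mermelstein \cite{Mer} identified $\GG_n$ as the generic flat pregeometry of arity at most $n$, and showed that $\GG_3\prec\GG_4\prec\dots\prec\GG_\omega$ are models of $T$. We know of no earlier classification result for arbitrary flat strongly minimal sets. Andrews and Mermelstein \cite{AM2} study this class with a view to recursive models.

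\smallskip
In the first part of the paper we extend Mason's $\alpha$-function \cite{Mason} to infinite closed sets. A flat pregeometry can be represented by a hypergraph, and $\alpha(F)$ is the number of edges that span the closed set $F$. In a strongly minimal set $D$ this number depends only on $r=\dm(F)$, so we obtain a sequence $\ba(D)=(\alpha_r)_{r<\omega}$ in $\Nats\cup\set{\infty}$. The \emph{arity} of $D$ is $\sup\set{r+1:\alpha_r\neq0}$.

In the second part we prove the classification. Let $D$ be flat and non-disintegrated. If $\acl(\emptyset)$ is infinite, then the pregeometry of $D$ is the generic structure for the finite flat pregeometries whose $\alpha$-function is bounded by $\ba(D)$ (Theorem \ref{thm: generic}). So it is determined by $\ba(D)$, and it is a model of $T$ (Theorem \ref{thm: theory}). The hypothesis on $\acl(\emptyset)$ is necessary for the latter, and can always be arranged by naming finitely many elements. If $D$ has arity $n$, then localizing at an infinite independent set of infinite codimension gives $\GG_n$, and for $n<\omega$ a finite set suffices (Theorem \ref{thm: localization}). This applies to any flat strongly minimal set, for instance the Steiner systems of Baldwin and Paolini \cite{BP}. As in \cite[Theorem 3.1]{EF2}, the proof moves the edges of a hypergraph onto parallel copies of its vertices. Having no amalgamation class to work in, we do this over generic parameters and then specialize them into $\acl(\emptyset)$.

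Finally, we ask whether a finite localization suffices in unbounded arity as well, in which case the $\GG_n$ would be the only non-disintegrated examples up to equivalence. It does not. For every $S\subseteq\set{3,4,\dots}$ we build a flat strongly minimal set with $\alpha_r=\infty$ for $r\in S\cup\set{0,1,2}$ and $\alpha_r=0$ otherwise (Theorem \ref{thm: existence}). A finite localization fills only gaps of bounded length in $S$, so there are exactly $2^{\aleph_0}$ geometric equivalence types (Corollary \ref{cor: continuum}). The construction combines Hrushovski's collapse with a variant of the resolutions of \cite[Lemma 3.3.11]{Mer}. One point about the range of the invariant is left open: we do not know whether $\alpha_r$ can be finite and non-zero when $\acl(\emptyset)$ is infinite. None of the results above depends on the answer.

\section{Flatness}

\subsection{Hypergraphs}

Let $G$ be a pregeometry with closure $\cl$ and dimension $\dm$, and write $\FF(G)$ for the set of its finite dimensional closed sets. A \emph{loop} is an element of $\cl(\emptyset)$, and two non-loops are \emph{parallel} if they have the same closure. \emph{Points} and \emph{lines} are closed sets of dimension $1$ and $2$. The \emph{geometry} of $G$ is its restriction to a set containing one non-loop from each point. A \emph{circuit} is a minimal dependent set, and $G$ is \emph{non-disintegrated} if it has a circuit of size at least $3$. The \emph{localization} $G/Z$ has the same elements as $G$ and dimension function $\dm(\,\cdot\,/Z)$. We say that $G$ is \emph{flat} if for all $F_1,\dots,F_k\in\FF(G)$,
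\[
\dm\Big(\bigcup_{i=1}^kF_i\Big)\leq\sum_{\emptyset\neq s\subseteq\set{1,\dots,k}}(-1)^{|s|+1}\dm\Big(\bigcap_{i\in s}F_i\Big).
\]

A \emph{hypergraph} $(M,R)$ is a set $M$ with a family $R$ of non-empty finite subsets, called edges. We allow repeated edges. Let $R[X]$ be the family of edges inside $X$. For $X\subfin M$ put
\[
\delta_R(X)=|X|-|R[X]|,\qquad \dm_R(X)=\inf\set{\delta_R(Y):X\subseteq Y\subfin M}.
\]
For $A\subseteq M$ and $Y\setminus A$ finite, put $\delta_R(Y/A)=|Y\setminus A|-|R[A\cup Y]\setminus R[A]|$. The set $A$ is \emph{self-sufficient}, written $A\strong M$, if $\delta_R(Y/A)\geq0$ for all finite $Y$. This property survives the deletion of edges. We use the following without mention (see \cite[Section 1]{Evans}).

\begin{fact}
Suppose $\delta_R\geq0$. Then $\dm_R$ is the dimension function of a pregeometry $G_R$, which $R$ is said to \emph{represent}. The relation $\strong$ is transitive. Closed sets, and intersections of self-sufficient sets, are self-sufficient. If $A\strong M$, then $R[A]$ represents the restriction of $G_R$ to $A$, and $A\cup Y\strong M$ whenever $\delta_R(Y/A)=0$. A finite $X$ is self-sufficient if and only if $\delta_R(X)=\dm_R(X)$. Every finite set has a finite self-sufficient closure, of the same dimension.
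\end{fact}

\begin{fact}[{\cite[Lemma 15]{Hns}, \cite[Proposition 2.4.2, Theorem 2.4.3]{Mer}}]
\label{fact: representation}
A pregeometry is flat if and only if it has a representation.
\end{fact}

These sources do not allow repeated edges. This makes no difference, since Proposition \ref{prop: hydras} turns any representation into one without repetitions.

Write $R\sim R'$ if $\dm_R=\dm_{R'}$. For families of subsets of some $F\subseteq M$, it is enough to check this on $F$. The next lemma is a form of the changing lemmas of \cite{EF1}.

\begin{lemma}
\label{lemma: changing}
\begin{enumerate}
\item $\dm_{R\sqcup H}(X)=\inf\set{\dm_R(Y)-|H[Y]|:X\subseteq Y\subfin M}$. In particular, $R\sim R'$ implies $R\sqcup H\sim R'\sqcup H$.
\item If $R\sqcup H_j\sim R\sqcup H_j'$ for every $j$, then $R\sqcup\bigsqcup_jH_j\sim R\sqcup\bigsqcup_jH'_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the inequality $\geq$ follows from $\dm_R\leq\delta_R$. For $\leq$, note that $\delta_R(Y')-|H[Y]|\geq\delta_{R\sqcup H}(Y')$ whenever $Y\subseteq Y'$. For finitely many indices, (2) follows from (1) by replacing one family at a time. In general, each of the two dimension functions is the infimum of those obtained from finite sets of indices.
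\end{proof}

\subsection{The $\alpha$-function}

Let $R$ represent $G$, and let $F\in\FF(G)$. Put
\[
R_F=\set{e\in R:\cl(e)=F},\qquad R_{<F}=R[F]\setminus R_F,
\]
and let $F^-$ be the pregeometry on $F$ represented by $R_{<F}$.

\begin{definition}
A \emph{hydra} on $F$ is a pair $(I,J)$ of disjoint subsets of $F$ such that $I$ is a basis of $F$ in $G$ and $I\cup J$ is independent in $F^-$. Its \emph{edges} are the sets $I\cup\set{b}$ for $b\in J$. It is \emph{full} if $I\cup J$ is a basis of $F^-$.
\end{definition}

Representations of this shape appear in \cite[Section 3]{Evans}, and the name is taken from \cite{Mer}. Since $\dm_{F^-}\geq\dm$, every basis $I$ of $F$ gives a hydra $(I,\emptyset)$, and every hydra extends to a full one.

\begin{prop}
\label{prop: hydras}
\begin{enumerate}
\item For $X\subfin F$ we have $\dm(X)=\min\set{\dm_{F^-}(X),\dm(F)}$. The dimension of $F^-$ is $\dm(F)+|R_F|$, as an element of $\Nats\cup\set{\infty}$.
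\item The pregeometry $F^-$ does not depend on $R$.
\item If a full hydra is chosen on each $F\in\FF(G)$, then their edges together represent $G$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\dm(X)<\dm(F)$, then the self-sufficient closure of $X$ contains no edge of $R_F$, so $\dm_{F^-}(X)=\dm(X)$. This gives the first formula. If $Y\subfin F$ is self-sufficient and spans $F$, then it is also self-sufficient for $R_{<F}$, so $\dm_{F^-}(Y)=\dm(F)+|R_F[Y]|$. Every finite subset of $F$ lies in such a $Y$, which proves (1).

Say that a family $H_F$ of subsets of $F$ \emph{replaces} $R_F$ if $R_{<F}\sqcup H_F\sim R[F]$.

\medskip
\noindent\textbf{Claim.} Let $\Sigma\subseteq\FF(G)$ contain all closed subsets of its members, and let $H_F$ replace $R_F$ for each $F\in\Sigma$. Then $\bigsqcup_{F\in\Sigma}H_F\sim\bigsqcup_{F\in\Sigma}R_F$.

\begin{proof}[Proof of claim]
Let $H^k$ and $R^k$ be the parts of these unions with $\dm(F)<k$, and assume $R^k\sim H^k$. For $F\in\Sigma$ of dimension $k$ we have $R_{<F}\subseteq R^k$, so $R^k\sqcup R_F\sim R^k\sqcup H_F$. By Lemma \ref{lemma: changing}, $R^{k+1}\sim R^k\sqcup\bigsqcup_{\dm(F)=k}H_F\sim H^{k+1}$. Now take the infimum over $k$.
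\end{proof}

For (2), let $R'$ be another representation and argue by induction on $\dm(F)$. For a closed $F_0\subsetneq F$ we have $R_{<F_0}\sqcup R'_{F_0}\sim R'[F_0]\sim R[F_0]$, so $R'_{F_0}$ replaces $R_{F_0}$. The claim gives $R'_{<F}\sim R_{<F}$.

For (3), it suffices to show that the family $H$ of edges of a full hydra $(I,J)$ on $F$ replaces $R_F$. Let $X\subseteq Y\subfin F$, and consider $\dm_{F^-}(Y)-|H[Y]|$. If $I\nsubseteq Y$, this is at least $\dm_{F^-}(X)$. If $I\subseteq Y$, it equals $\dm_{F^-}(Y)-|J\cap Y|\geq|I|$, with equality when $Y=X\cup I\cup J_0$ for a large enough $J_0\subfin J$. For $Y=X$ it is at most $\dm_{F^-}(X)$. So its infimum is $\min\set{\dm_{F^-}(X),|I|}=\dm(X)$, as Lemma \ref{lemma: changing}(1) requires.
\end{proof}

\begin{definition}
Put $\alpha_G(F)=|R_F|\in\Nats\cup\set{\infty}$. Equivalently, $\alpha_G(F)=|J|$ for any full hydra $(I,J)$ on $F$.
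\end{definition}

By the proposition, this is independent of the choices. For finite $G$ it is Mason's function \cite[Proposition 2.5.4]{Mer}.

\begin{observation}
\label{obs: small hydras}
\begin{enumerate}
\item If $F$ is a point, the independent sets of $F^-$ are the sets of non-loops. If $F$ is a line, they are the sets of pairwise non-parallel non-loops.
\item If $\dm(F)\geq2$, replacing elements of a hydra on $F$ by parallel elements gives a hydra. Moreover, $\alpha_G(F)$ is determined by the geometry of $G$.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), use a representation by hydras. Then $R_{<F}$ consists of a singleton for each loop and, if $F$ is a line, a star of pairs on each parallel class. For (2), $F$ and $F^-$ have the same loops and parallel pairs by Proposition \ref{prop: hydras}(1). So if $P$ contains one non-loop from each point, we may choose all hydras of dimension at least $2$ inside $P$, and take $I\subseteq P$ in dimension $1$. Each element outside $P$ then lies in exactly one edge, and no edge contains two such elements. Hence $P$ is self-sufficient, and the hydras of dimension at least $2$ represent the geometry.
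\end{proof}

\subsection{Generic pregeometries}

Let $G$ be flat and $A\subfin G$. Write $A\sqsubseteq G$, and say that $A$ is \emph{strongly embedded}, if $A$ is self-sufficient in some representation of $G$. By \cite[Corollary 2.4.15]{Mer}, this is the relation $\sqsubseteq$ of that paper. A \emph{hydra system} is the set of edges of finitely many finite hydras on pairwise distinct closed sets.

\begin{lemma}
\label{lemma: strong}
\begin{enumerate}
\item If $H$ is a hydra system inside $A$ and $|A|-|H|=\dm(A)$, then $A\sqsubseteq G$ and $H$ represents $A$.
\item If $A\sqsubseteq G$ and $F\cap A$ spans $F$, then $(F\cap A)^-$, computed in $A$, is the restriction of $F^-$. In particular, hydras of $A$ are hydras of $G$, and $\alpha_A(F\cap A)\leq\alpha_G(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Proposition \ref{prop: hydras}(3), $H$ extends to a representation $R$. Then $\dm(A)\leq\delta_R(A)\leq|A|-|H|=\dm(A)$, so $A$ is self-sufficient and $R[A]=H$.

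(2) Let $A$ be self-sufficient in the representation $R$. Then $F\cap A$ is self-sufficient in $(F,R_{<F})$, and $R_{<F}[F\cap A]$ represents $(F\cap A)^-$.
\end{proof}

\begin{definition}
For a sequence $\ba=(\alpha_r)_{r<\omega}$ in $\Nats\cup\set{\infty}$, let $\CC_{\ba}$ be the class of finite flat pregeometries $B$ with $\alpha_B(F)\leq\alpha_{\dm(F)}$ for every closed $F$. A countable flat pregeometry $G$ is \emph{generic} for $\CC_{\ba}$ if every finite $A\sqsubseteq G$ lies in $\CC_{\ba}$, and
\begin{itemize}
\item[$(*)$] whenever $A\sqsubseteq G$ and $A\sqsubseteq B\in\CC_{\ba}$, there is an embedding $f:B\to G$ over $A$ with $f[B]\sqsubseteq G$.
\end{itemize}
\end{definition}

Given $A\sqsubseteq G$ and $a\in G$, taking a self-sufficient closure gives a finite $B\ni a$ with $A\sqsubseteq B\sqsubseteq G$. So by back and forth, $\CC_{\ba}$ has at most one generic structure up to isomorphism.

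\begin{fact}[{\cite[Propositions 3.1.12, 3.3.5, 3.3.8]{Mer}}]
\label{fact: Gn}
For $3\leq n\leq\omega$, the pregeometry $\GG_n$ is generic for the class of finite pregeometries that have a representation with edges of size at most $n$. By Proposition \ref{prop: hydras}, this class is $\CC_{\ba}$, where $\alpha_r=\infty$ for $r<n$ and $\alpha_r=0$ for $r\geq n$.
\end{fact}

\section{Flat strongly minimal sets}

By a \emph{strongly minimal set} $D$ we mean a countable strongly minimal structure of infinite dimension in a countable language. Thus $D$ is saturated. Let $G_D$ be its pregeometry of algebraic closure, and call $D$ flat or non-disintegrated if $G_D$ is. Independent tuples of the same length are conjugate under automorphisms of $D$. So for flat $D$, the value $\alpha_{G_D}(F)$ depends only on $r=\dm(F)$. We denote it by $\alpha_r(D)$, and put $\ba(D)=(\alpha_r(D))_{r<\omega}$.

\subsection{Specialization}

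In this subsection and the next, $D$ is flat and non-disintegrated, and $\acl(\emptyset)$ is infinite. Write $G=G_D$ and $\alpha_r=\alpha_r(D)$. The following argument is standard, and does not use flatness.

\begin{lemma}
\label{lemma: specialization}
Let $\bar a,\bar w,\bar z$ be finite tuples with $\bar z$ independent over $\bar a$, and suppose $D\models\psi(\bar a,\bar w)$. Then there is $\bar w'$ such that $D\models\psi(\bar a,\bar w')$ and $\dm(X')=\dm(X/\bar z)$ whenever $X$ and $X'$ are corresponding subtuples of $\bar a\bar w$ and $\bar a\bar w'$.
\end{lemma}

\begin{proof}
Let $\bar t$ be a basis of $\bar w$ over $\bar a\bar z$, so that $\bar z$ is independent over $\bar a\bar t$. For each subtuple $X$ and coordinate $y$ of $\bar a\bar w$ with $y\in\acl(X\bar z)$, choose a formula witnessing this that has finitely many solutions in $y$ for all values of the other variables. Let $\theta(\bar a,\bar w,\bar z)$ be the conjunction of these formulas and $\psi$.

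The formula in $\bar z$ saying that $\theta(\bar a,\bar w',\bar z)$ holds for some $\bar w'$ with $\bar t$ in the same coordinates has parameters $\bar a\bar t$. Every cofinite set meets $\acl(\emptyset)$. So, replacing the coordinates of $\bar z$ one at a time, we find a solution in $\acl(\emptyset)$, and a corresponding $\bar w'$.

Now $y\in\acl(X\bar z)$ implies $y'\in\acl(X')$, so $\dm(X')\leq\dm(X/\bar z)$. Also $\dm(\bar a\bar w')\geq\dm(\bar a\bar t)=\dm(\bar a\bar w/\bar z)$. Hence the image of any basis of $\bar a\bar w$ over $\bar z$, which spans $\bar a\bar w'$, is independent. A basis of $X$ over $\bar z$ extends to such a basis, so $\dm(X')=\dm(X/\bar z)$.
\end{proof}

\begin{cor}
\label{cor: triangles}
Every independent pair extends to a circuit of size $3$. Moreover, $\alpha_0=\alpha_1=\infty$ and $\alpha_2\geq1$.
\end{cor}

\begin{proof}
Write a circuit of size at least $3$ as $\bar w\bar z$ with $|\bar w|=3$. The lemma gives a circuit of size $3$, and all independent pairs are conjugate. So $\alpha_2\geq1$, by Observation \ref{obs: small hydras}. Next take $x,z_1,\dots,z_m$ independent, and circuits $\set{x,z_i,y_i}$. The $y_i$ are distinct and are parallel to $x$ over $\bar z$. By the lemma, with $\psi$ expressing distinctness, $m$ elements are parallel to $x$. Hence $\alpha_1=\infty$. Finally, $\alpha_0=|\acl(\emptyset)|$.
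\end{proof}

\subsection{Genericity}

The next proposition realizes a finite hypergraph in $G$ while keeping prescribed groups of edges as hydras.

\begin{prop}
\label{prop: realization}
Let $A\sqsubseteq G$ be finite, and let $H_0$ be a representation of $A$ by full hydras. Let $B\supseteq A$ be a finite set. For $1\leq j\leq k$, let $I_j,J_j\subseteq B$ be disjoint and non-empty, and put $H_j=\set{I_j\cup\set{b}:b\in J_j}$. Let $H=H_0\sqcup\dots\sqcup H_k$, and assume:
\begin{enumerate}[(a)]
\item $H[A]=H_0$ and $A$ is self-sufficient in $(B,H)$;
\item in $G_H$, each $I_j$ is independent and no $J_j$ contains a loop;
\item $|J_j|\leq\alpha_{|I_j|}$, and if $|I_j|=1$ then $I_j\cup J_j$ is disjoint from $A$.
\end{enumerate}
Then there is an embedding $f:G_H\to G$ over $A$ such that each $(f[I_j],f[J_j])$ is a hydra of $G$.
\end{prop}

\begin{proof}
Identify $B\setminus A$ with a subset of $D$ that is independent over $A$. Below, $\dm$ and $\cl$ without a subscript refer to $G$. By (c), we can choose hydras $(I_j^*,J_j^*)$ of $G$ with $|I_j^*|=|I_j|$ and $|J_j^*|=|J_j|$, such that the $I_j^*$ are disjoint and their union is independent over $B$. Let $Y=\bigcup_j(I_j^*\cup J_j^*)$, so that $\dm(B\cup Y)=\dm(B)+\dm(Y)$. Let $\pi:Y\to B$ map each $I_j^*$ bijectively to $I_j$, and each $J_j^*$ bijectively to $J_j$.

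For $y\in Y$, neither $y$ nor $\pi y$ is a loop of $G$; when $\pi y\in A$, this uses (a) and (b). So the pair $y,\pi y$ is independent. Complete it to a circuit $\set{y,\pi y,z_y}$, and let $L_y$ be the line it spans. Note that $z_y$ lies in neither $\cl(B)$ nor $\cl(Y)$. Put $Z=\set{z_y:y\in Y}$ and $C=B\cup Y\cup Z$.

\medskip
\noindent\textbf{Claim 1.} The restriction of $G$ to $C$ is represented by the family $H^*$ consisting of $H_0$, the edges of the hydras $(I_j^*,J_j^*)$, and the triples $\set{y,\pi y,z_y}$.

\begin{proof}[Proof of claim]
For $y\neq y'$ we have $\dm(L_y\cup L_{y'})=\dm(y,y')+\dm(\pi y,\pi y')$. If $y$ and $y'$ are parallel, they belong to one hydra on a point, so by (c) the elements $\pi y,\pi y'$ are distinct members of $B\setminus A$, and are independent. Hence the sum is at least $3$, and $L_y\cap L_{y'}$ is one of $\cl(\emptyset)$, $\cl(y)$, $\cl(\pi y)$. Therefore $L_y\neq L_{y'}$ and $z_y\neq z_{y'}$.

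The hydras of $H_0$ lie in $\cl(B)$. The $(I_j^*,J_j^*)$ lie on distinct closed subsets of $\cl(Y)$ of positive dimension. Each triple is the edge of a hydra on a line contained in neither $\cl(B)$ nor $\cl(Y)$. So $H^*$ is a hydra system. Since
\[
|C|-|H^*|=\dm(A)+|B\setminus A|+\sum_j|I_j|=\dm(C),
\]
Lemma \ref{lemma: strong}(1) applies.
\end{proof}

\noindent\textbf{Claim 2.} $\dm(X\cup Z)-|Z|=\dm_H(X)$ for every $X\subseteq B$.

\begin{proof}[Proof of claim]
Extend $\pi$ by the identity on $B$, and let $U\subseteq B\cup Y$. The triple at $y$ lies inside $U\cup Z$ exactly when $y,\pi y\in U$. So $|U|$ minus the number of such triples is
\[
|U\cap B|+|\set{y\in U\cap Y:\pi y\notin U}|\geq|\pi[U]|.
\]
The other edges of $H^*$ inside $U\cup Z$ correspond under $\pi$ to distinct members of $H[\pi[U]]$. Hence $\delta_{H^*}(U\cup Z)-|Z|\geq\delta_H(\pi[U])$, with equality if $U=\pi^{-1}[V]$ for some $V\subseteq B$. Now minimize over $U\supseteq X$.
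\end{proof}

Taking $X=A$, we get $\dm(A\cup Z)=\dm(A)+|Z|$, so $Z$ is independent over $A$. Thus the pregeometry on $B$ over $Z$ is $G_H$. By (b), each $y\in Y$ is parallel to $\pi y$ over $Z$.

Apply Lemma \ref{lemma: specialization} to $A$, $(B\setminus A)\cup Y$ and $Z$. Let $\psi$ say that the elements of $B$ are distinct, and include for each $j$ a formula isolating the algebraic type $\tp(J_j^*/I_j^*)$. We obtain a map $f$ on $B\cup Y$ that fixes $A$, embeds $G_H$ in $G$, and makes $f(y)$ parallel to $f(\pi y)$.

By (b), $f[I_j]$ is independent, and hence so is $f[I_j^*]$. So $f$ preserves the type of $I_j^*$, and by the choice of $\psi$ it preserves the type of $I_j^*J_j^*$. Therefore $(f[I_j^*],f[J_j^*])$ is the image of a hydra under an automorphism, and is a hydra. By Observation \ref{obs: small hydras}, so is $(f[I_j],f[J_j])$.
\end{proof}

\begin{cor}
\label{cor: lines}
$\alpha_2=\infty$; that is, every line contains infinitely many points.
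\end{cor}

\begin{proof}
Apply the proposition with $A=\emptyset$, $B=\set{a,a',b_1,\dots,b_k}$, $I_j=\set{a,a'}$ and $J_j=\set{b_j}$. Then $G_H$ consists of $k+2$ pairwise non-parallel elements spanning a line.
\end{proof}

\begin{theorem}
\label{thm: generic}
Let $D$ be a non-disintegrated flat strongly minimal set with $\acl(\emptyset)$ infinite. Then $G_D$ is generic for $\CC_{\ba(D)}$. Consequently, for two such sets $D$ and $D'$, we have $G_D\cong G_{D'}$ if and only if $\ba(D)=\ba(D')$.
\end{theorem}

\begin{proof}
Every finite $A\sqsubseteq G$ lies in $\CC_{\ba(D)}$ by Lemma \ref{lemma: strong}(2). We prove $(*)$ by induction on $|B\setminus A|$.

Choose a full hydra $(I_F,J_F)$ on each closed set $F$ of $B$. When $F\cap A$ spans $F$, we use Lemma \ref{lemma: strong}(2) to choose it so that $(I_F,J_F\cap A)$ is a full hydra of $A$. Let $H$ be the resulting representation of $B$. Then $H_0:=H[A]$ is a representation of $A$ by full hydras, so $A$ is self-sufficient in $(B,H)$.

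Suppose first that some $F$ is spanned by $F\cap A$ and there is $b\in J_F\setminus A$. By Lemma \ref{lemma: strong}(1), $A\cup\set{b}\sqsubseteq B$, and it is represented by $H_0$ and the edge $I_F\cup\set{b}$. Since $|J_F\cap A|<|J_F|\leq\alpha_{\dm(F)}$, the hydra $(I_F,J_F\cap A)$ is not full in $G$. Extend it by an element $b'$. Then $b'\notin A$, because the hydra is full in $A$. By Lemma \ref{lemma: strong}(1) again, $A\cup\set{b'}\sqsubseteq G$, and $b\mapsto b'$ is an isomorphism over $A$. Now use the induction hypothesis.

Otherwise, $H\setminus H_0$ consists of the edges of hydras on closed sets $F_1,\dots,F_k$, none of which is spanned by elements of $A$. Each $F_j$ has positive dimension, and if it is a point then $F_j\cap A$ consists of loops. So these hydras satisfy the hypotheses of Proposition \ref{prop: realization}. Let $f$ be the embedding it provides. As $f$ preserves dimensions, hydras on distinct closed sets of $B$ are sent to hydras on distinct closed sets of $G$. Thus $f[H]$ is a hydra system, and $|B|-|H|=\dm(f[B])$. By Lemma \ref{lemma: strong}(1), $f[B]\sqsubseteq G$.
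\end{proof}

\subsection{Model theory of $G_D$}

View pregeometries as first order structures, with a predicate for the independent $n$-tuples for each $n$, and let $T$ be the theory of $\GG_\omega$. We need two results from \cite{Mer}, where $T$ is shown to be $\omega$-stable.

\begin{fact}
\label{fact: T}
\begin{enumerate}
\item Let $G$ be flat and infinite dimensional. Suppose that the conclusion of $(*)$ holds whenever $A\sqsubseteq G$ is finite and $B$ has a representation in which $A$ is self-sufficient and all edges not inside $A$ have size at most $3$. Then $G\models T$.
\item For each finite flat pregeometry $A$, the strongly embedded copies of $A$ in models of $T$ are exactly the realizations of one complete type.
\end{enumerate}
\end{fact}

Item (2) is \cite[Lemma 3.2.21]{Mer}. Item (1) is what the proof of \cite[Proposition 3.3.17]{Mer} shows for $n=3$. That proposition is stated for $\GG_n$, but its proof uses genericity only once, to embed an amalgam $G_0\amalg_FE$ over $E$, where $G_0$ is a $3$-resolution over $F$. This is an extension of the kind described in (1). Fact \ref{fact: T} is used only in this subsection.

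\begin{theorem}
\label{thm: theory}
Let $D$ be a strongly minimal set. Then $G_D\models T$ if and only if $D$ is flat and non-disintegrated and $\acl(\emptyset)$ is infinite. For two such sets, $G_D$ embeds elementarily in $G_{D'}$ if and only if $\alpha_r(D)\leq\alpha_r(D')$ for all $r$.
\end{theorem}

\begin{proof}
Models of $T$ are flat, have a circuit of size $3$, and have infinitely many loops. Conversely, let $D$ be as stated, and let $A,B$ be as in Fact \ref{fact: T}(1). The edges not inside $A$ span closed sets of dimension at most $2$, and $\alpha_0=\alpha_1=\alpha_2=\infty$. So $B\in\CC_{\ba(D)}$, and Theorem \ref{thm: generic} gives the required embedding.

Suppose $\alpha_r(D)\leq\alpha_r(D')$ for all $r$. Write $G_D$ as the union of a chain of finite sets that are self-sufficient in one representation, and embed them strongly in $G_{D'}$ in turn, using $(*)$. The resulting map is elementary by Fact \ref{fact: T}(2). Conversely, the same fact shows that an elementary embedding preserves $\sqsubseteq$. For a finite hydra $(I,J)$ of $G_D$, the set $I\cup J$ is strongly embedded by Lemma \ref{lemma: strong}(1). So its image is too, and $|J|\leq\alpha_{|I|}(D')$ by Lemma \ref{lemma: strong}(2).
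\end{proof}

\subsection{Localization}

Let $D$ be flat and non-disintegrated, with no assumption on $\acl(\emptyset)$. Its \emph{arity} is $\arity(D)=\sup\set{r+1:\alpha_r(D)\neq0}$. This agrees with the arity of $G_D$ in \cite[Proposition 3.3.5]{Mer}, and $3\leq\arity(D)\leq\omega$. Throughout this subsection, $Z$ is an independent set over which $D$ has infinite dimension, and $D_Z$ is $D$ with the elements of $Z$ named. So $G_{D_Z}=G_D/Z$.

\begin{lemma}
\label{lemma: localization}
The set $D_Z$ is flat and non-disintegrated, and $\arity(D_Z)=\arity(D)$. If $\acl(\emptyset)$ is infinite in $D$, then
\[
\alpha_r(D_Z)=\begin{cases}\infty&\text{if }\alpha_{r+i}(D)\neq0\text{ for some }0\leq i<|Z|,\\ \alpha_{r+|Z|}(D)&\text{otherwise,}\end{cases}
\]
where the second value is read as $0$ when $Z$ is infinite.
\end{lemma}

\begin{proof}
Let $R$ represent $G_D$. By Lemma \ref{lemma: changing}(1), adding the edge $\set{z}$ at a non-loop $z$ changes the dimension of $X$ to $\min\set{\dm(X),\dm(Xz)-1}=\dm(X/z)$. So $R$, together with the singletons from $Z$, represents $G_D/Z$, which is therefore flat. It is non-disintegrated because any circuit has a conjugate independent from $Z$.

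Let $F\supseteq Z$ be closed and of dimension $r\geq1$ over $Z$. Counting the edges that span $F$ over $Z$ gives
\[
\alpha_r(D_Z)=\sum_{0\leq i\leq|Z|,\ i<\omega}h_i\,\alpha_{r+i}(D),
\]
where $h_i$ is the number of closed sets $F'$ of dimension $r+i$ with $\cl(F'\cup Z)=F$. Let $x_1,\dots,x_r$ be a basis of $F$ over $Z$, and let $z_1,z_2,\dots$ enumerate $Z$. The set $\cl(z_1,\dots,z_i,x_1,\dots,x_r)$ shows that $h_i\geq1$, so the arity is preserved. For $i=|Z|$ the only choice is $F'=F$.

Suppose $\acl(\emptyset)$ is infinite and $i<|Z|$. By Corollary \ref{cor: lines}, there are infinitely many points on the line $\cl(x_1,z_{i+1})$. Replacing $x_1$ by an element of any of them other than $\cl(z_{i+1})$ gives a suitable $F'$. Different points give different sets, since $z_{i+1}\notin F'$. So $h_i=\infty$, which proves the formula for $r\geq1$. For $r=0$ both sides are $\infty$.
\end{proof}

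The next lemma is also proved in \cite[Section 4]{AM2}, by a different argument.

\begin{lemma}
\label{lemma: infinite closure}
Some finite subset of $D$ has infinite algebraic closure.
\end{lemma}

\begin{proof}
Suppose not. After naming finitely many elements, there is a circuit of size $3$. Then all lines have the same number $k\geq3$ of points, and $\alpha_2\geq1$. A closed set of dimension $3$ has $N\geq1+k(k-1)$ points, so it contains $N(N-1)/(k(k-1))\geq N$ lines. A representation of its geometry therefore has at least $N$ edges. But it has exactly $N-3$.
\end{proof}

For a sequence $\ba$, define $\partial\ba$ by $(\partial\ba)_r=\infty$ if $\alpha_r\neq0$, and $(\partial\ba)_r=\alpha_{r+1}$ otherwise. If $\acl(\emptyset)$ is infinite and $Z$ is finite, then Lemma \ref{lemma: localization} says that $\ba(D_Z)=\partial^{|Z|}\ba(D)$.

\begin{theorem}
\label{thm: localization}
Let $D$ and $D'$ be non-disintegrated flat strongly minimal sets, and let $n=\arity(D)$.
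\begin{enumerate}
\item If $Z$ is infinite, then $G_D/Z\cong\GG_n$.
\item If $n<\omega$, then $G_D/Z\cong\GG_n$ for every large enough finite $Z$. If $\acl(\emptyset)$ is infinite, then $|Z|\geq n-3$ suffices.
\item Suppose $\acl(\emptyset)$ is infinite in both sets. They are geometrically equivalent if and only if $\partial^i\ba(D)=\partial^j\ba(D')$ for some $i,j$. In particular, $D$ is equivalent to one of the $\GG_m$ if and only if $n<\omega$ or the runs of consecutive zeros in $\ba(D)$ have bounded length.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{lemma: localization} and \ref{lemma: infinite closure}, in (1) and (2) we may name finitely many elements of $Z$ and assume that $\acl(\emptyset)$ is infinite. In both cases Lemma \ref{lemma: localization} then gives $\alpha_r(D_Z)=\infty$ for $r<n$, and $\alpha_r(D_Z)=0$ for $r\geq n$. In (2), we use that $\alpha_{n-1}(D)\neq0$ and that the first three entries are always $\infty$. Now apply Theorem \ref{thm: generic} and Fact \ref{fact: Gn}.

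In (3), the condition is sufficient by Theorem \ref{thm: generic}. It is necessary because the entries with $r\geq2$ are determined by the geometry (Observation \ref{obs: small hydras}), and the other two are $\infty$. The sequence of $\GG_m$ is fixed by $\partial$, and $\partial$ preserves arity. So if $n=\omega$, then $D$ is equivalent to some $\GG_m$ exactly when some $\partial^i\ba(D)$ is constantly $\infty$. This holds exactly when the runs of zeros are bounded.
\end{proof}

\section{Prescribing the $\alpha$-function}

Fix $S\subseteq\set{3,4,\dots}$. We build a strongly minimal set in which the edges of dimension at least $3$ have exactly the dimensions in $S$.

The obstacle is the following. Suppose an $s$-ary relation can be solved for its last variable over an independent $(s-1)$-tuple. Then it can also be solved over many dependent tuples, and this produces edges of smaller dimension. We make each such degenerate edge a consequence of a configuration of ternary edges, and do not count it. The size of this configuration is dictated by the smallest witness to the degeneracy, so that the configuration disappears as the tuple approaches an independent one. Multiplicities that depend on the surroundings of the base were used, for another purpose, in \cite{AM1}.

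\subsection{Resolutions}

Let $s-1\in S$ and $i\geq1$, and put $\ell=6s^2i$. Let $\Theta$ be the graph formed by three internally disjoint paths of length $\ell$ with the same two endpoints. The structure $\Gamma_{s,i}$ consists of the vertices of $\Theta$, called its \emph{interior}, and a further tuple $(x_1,\dots,x_s)$, called its \emph{frame}. For the $t$-th edge $uv$ of each path, $\Gamma_{s,i}$ has the ternary edge $(u,v,x_j)$, where $j\equiv t\pmod s$. Every edge of every $\Gamma_{s,i}$ carries its own relation symbol.

The language consists of these symbols, an $s$-ary symbol $Q_s$ for each $s$ with $s-1\in S$, one further ternary symbol, and infinitely many unary symbols. Give the symbols distinct integer \emph{weights}, so that each weight is at least the arity, and the symbols of $\Gamma_{s,i}$ have weight greater than $i$.

In all structures, relations hold only of tuples of distinct elements. An \emph{edge} is a symbol together with a tuple satisfying it. A \emph{resolution of index $i$} is a copy of some $\Gamma_{s,i}$, not necessarily induced. If its frame is $\bar x$, it is a resolution \emph{of} the edge $Q_s(\bar x)$. An edge is \emph{basic} if it has no resolution, so all unary and ternary edges are basic. From now on, $\delta$, $\strong$, $\dm$ and $\cl$ refer to the hypergraph of basic edges. Consider the following conditions on a structure $N$.
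\begin{enumerate}
\item[(K1)] $\delta\geq0$ on all finite subsets.
\item[(K2)] The frame of every copy of $\Gamma_{s,i}$ satisfies $Q_s$, and no edge has two resolutions.
\end{enumerate}
Under (K2), the \emph{index} $i(e)$ of a $Q$-edge $e$ is the index of its resolution, or $\infty$ if $e$ is basic. A resolution is \emph{pendant} if its interior vertices lie on no ternary edges except its own. We also apply $\delta$ to subhypergraphs that are not induced, counting vertices minus edges.

\begin{lemma}
\label{lemma: overlaps}
Let $\Gamma$ be a copy of $\Gamma_{s,i}$ in $N$.
\begin{enumerate}
\item If $A\strong N$ and $\Gamma\nsubseteq A$, then the frame of $\Gamma$ is not inside $A$, and at most $3s^2$ edges of $\Gamma$ are inside $A$.
\item Under \textup{(K1)}, $\Gamma$ shares at most $6s^2$ edges with any resolution having a different frame.
\item If $\Gamma$ is pendant, it shares no edge with another resolution.
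\end{enumerate}
\end{lemma}

\begin{proof}
A subhypergraph $Y$ of $\Gamma$ determines a subgraph $\Theta_Y$ of $\Theta$. If $Y$ contains $m$ frame vertices, then $\delta(Y)=m+\chi(\Theta_Y)$, where $\chi$ is the number of vertices minus the number of edges. We have $\chi(\Theta)=-1$, so $\delta(\Gamma)=s-1$. Proper subgraphs have $\chi\geq0$, and for a forest $\chi$ is the number of components. If $Y$ has no edge through some $x_j$, then $\Theta_Y$ is a forest whose components have fewer than $3s$ edges each. In that case $Y$ has at most $3s\,\delta(Y)$ edges.

(1) Let $Y$ be the part of $\Gamma$ inside $A$. Since $A\strong N$, we have $\delta(Y)\leq\delta(\Gamma)=s-1$. As $\Theta_Y$ is a proper subgraph, $Y$ misses some $x_j$, and the bound follows.

(2) A resolution $\Gamma'$ sharing an edge with $\Gamma$ is also a copy of $\Gamma_{s,i}$, and shared edges occupy the same position in both. The frames differ in some coordinate $j$, so no edge through $x_j$ is shared. Also $\delta(\Gamma\cap\Gamma')=2(s-1)-\delta(\Gamma\cup\Gamma')\leq2s$.

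(3) Suppose $\Gamma'$ shares an edge with $\Gamma$. Every edge of $\Gamma'$ through an interior vertex of that edge is then an edge of $\Gamma$, in the same position. Since $\Theta$ is connected, $\Gamma'=\Gamma$.
\end{proof}

A \emph{configuration} is a finite set $E$ of edges. Write $V(E)$ for its set of vertices, and $\|E\|$ for the sum of the weights of its edges. Under (K2), call $E$ \emph{admissible} if every $Q$-edge in $E$ has index at least $\|E\|$. Finite sets of basic edges are admissible, and so are subsets of admissible configurations. The next lemma says that admissible configurations can be counted as if they were basic.

\begin{lemma}
\label{lemma: counting}
Assume \textup{(K1)} and \textup{(K2)}. Let $A\strong N$, let $E$ be admissible with no edge inside $A$, and let $X=V(E)\setminus A$. Then $|X|\geq|E|$.

Suppose equality holds, and let $\widehat A$ be the union of $A$, $X$ and the resolutions of the edges of $E$. Then $\widehat A\strong N$ and $\delta(\widehat A/A)=0$. The interiors of these resolutions are disjoint from each other and from $A\cup X$. The basic edges of $\widehat A$ not inside $A$ are exactly the basic edges of $E$ and the edges of these resolutions.
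\end{lemma}

\begin{proof}
Start with the subhypergraph on $A\cup X$ whose edges are the basic edges inside $A$ and the basic edges of $E$. Add the resolutions one at a time.

Consider the step adding $\Gamma$, a copy of $\Gamma_{s,i}$, and note that $i\geq\|E\|\geq|E|$. No edge of $\Gamma$ belongs to $E$, because of its weight. By Lemma \ref{lemma: overlaps}, at most $3s^2+6s^2(i-1)<\ell$ of its edges are already present. Every cycle of $\Theta$ has length $2\ell$. So the part of $\Gamma$ already present consists of the frame and a forest, with $c_\Gamma\geq0$ components, say. Adding $\Gamma$ changes the predimension over $A$ by $(s-1)-(s+c_\Gamma)$.

The final subhypergraph therefore has predimension $|X|-|E|-\sum_\Gamma c_\Gamma$ over $A$, and this is at least $\delta(\widehat A/A)\geq0$. If $|X|=|E|$, then every $c_\Gamma$ is $0$, and $\widehat A$ has no further basic edges.
\end{proof}

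\subsection{The amalgamation class}

Say that $N$ is a \emph{primitive} extension of $A$ if $N\setminus A$ is finite and non-empty, and $\delta(Y/A)\geq0$ for all $Y\subseteq N\setminus A$, with equality exactly for $Y=\emptyset$ and $Y=N\setminus A$. As usual, every finite self-sufficient extension decomposes into primitive extensions and additions of an isolated vertex.

A \emph{pattern} is a configuration $P$ with a partition of $V(P)$ into a \emph{base} $W$ and a non-empty \emph{body} $X$, such that $|P|=|X|$, every edge meets $X$, and every non-empty $X'\subsetneq X$ meets more than $|X'|$ edges. The new basic edges of a primitive extension form a pattern. Let $P^+$ consist of $\|P\|+1$ copies of $P$ with a common base and disjoint bodies. Note that $\|P\|\geq|W|$.

A \emph{witness} for a $Q_s$-edge $e$ is an admissible configuration $E\ni e$ with $|V(E)|-|E|\leq s-2$. Let $w(e)$ be the least weight of a witness, or $\infty$ if there is none.

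\begin{definition}
Let $\KK$ be the class of structures satisfying (K1), (K2) and
\begin{enumerate}
\item[(K3)] $i(e)=w(e)$ for every $Q$-edge $e$.
\item[(K4)] For no pattern $P$ is there an admissible copy of $P^+$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemma: invariance}
Let $N$ satisfy \textup{(K1)} and \textup{(K2)}, and let $A\strong N$.
\begin{enumerate}
\item For a $Q$-edge $e$ inside $A$, the values $i(e)$ and $w(e)$ are the same in $A$ as in $N$. Hence $\KK$ is closed under self-sufficient substructures and unions of $\strong$-chains.
\item If an admissible copy of a pattern has its base in $A$, then its body is contained in $A$ or disjoint from $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The index is the same by Lemma \ref{lemma: overlaps}(1). Let $E$ be a witness for $e$ in $N$, and let $E_0$ be the set of its edges inside $A$. Lemma \ref{lemma: counting}, applied to $E\setminus E_0$, gives $|V(E_0)|-|E_0|\leq|V(E)|-|E|$. So $E_0$ is a witness in $A$ of no greater weight.

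(2) Otherwise, the edges meeting the part of the body outside $A$ contradict Lemma \ref{lemma: counting}.
\end{proof}

To \emph{resolve} a basic $Q$-edge is to attach to it a pendant resolution with new interior vertices. By Lemma \ref{lemma: overlaps}(3), this preserves (K2) and changes the index of no other edge.

\begin{lemma}
\label{lemma: resolving}
Let $N$ satisfy \textup{(K2)}, and let $E$ be a finite set of basic $Q$-edges.
\begin{enumerate}
\item Resolving an edge with index at least $j$ does not change the set of admissible configurations of weight at most $j$.
\item Up to isomorphism over $N$, there is exactly one way to resolve some of the edges of $E$ so that afterwards $i(e)=w(e)$ for all $e\in E$.
\item If $N$ is a primitive extension of $A$, it remains so after resolving a basic $Q$-edge that is not inside $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The new edges have weight greater than $j$, and the resolved edge still has index at least $j$.

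(2) By (1), whether $w(e)\leq j$ holds in the final structure depends only on the resolutions of index less than $j$. So the requirement is equivalent to the following recursion. At stage $j=1,2,\dots$, resolve with index $j$ exactly those edges of $E$ that are still basic and have a witness of weight at most $j$.

(3) Let $N'$ be the result of resolving $e$, and let $Y\subseteq N'\setminus A$. Then $\delta_{N'}(Y/A)=\delta_N(Y\cap N/A)+\varepsilon$. If $e$ is not inside $A\cup Y$, then $\varepsilon=\chi(\Theta_{A\cup Y})\geq0$, with equality exactly when $Y$ misses the interior. If $e$ is inside $A\cup Y$, then $\varepsilon=\chi(\Theta_{A\cup Y})+1\geq0$, with equality exactly when $Y$ contains the interior. The assertion follows.
\end{proof}

The next proof is Hrushovski's amalgamation argument \cite{Hns} (see also \cite{Ziegler}), with Lemma \ref{lemma: counting} in place of direct counting.

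\begin{prop}
\label{prop: amalgamation}
Let $B,C\in\KK$ with $B\cap C=A$, where $A\strong C$ and $B$ is a primitive extension of $A$. Let $N$ be the structure on $B\cup C$ whose edges are those of $B$ and of $C$. Then either $N\in\KK$ and $B,C\strong N$, or $B$ embeds over $A$ as a self-sufficient subset of $C$.
\end{prop}

\begin{proof}
Every basic edge of $N$ is a basic edge of $B$ or of $C$. So $B,C\strong N$, and (K1) holds. By Lemma \ref{lemma: overlaps}(1), a copy of $\Gamma_{s,i}$ contained in neither $B$ nor $C$ would have at most $6s^2$ edges, whereas it has $3\ell$. So every resolution lies in $B$ or in $C$, and it lies in any of the two that contains its frame. This gives (K2), and (K3) follows from Lemma \ref{lemma: invariance}.

Suppose (K4) fails, because of copies $P_1,\dots,P_m$ of a pattern $P$, with base $W$ and bodies $X_1,\dots,X_m$. Here $m>|W|$.

Assume for a moment that $W$ is contained in neither $B$ nor $C$. Then no $X_j$ is contained in $B\setminus A$, since otherwise all edges of $P_j$, and with them $W$, would lie in $B$. So $X_j\setminus C$ is a proper subset of $X_j$. It follows that $P_j$ has more than $|X_j\setminus C|$ edges not inside $C$; if $X_j\subseteq C$, use an edge through a vertex of $W\setminus C$. Applying Lemma \ref{lemma: counting} over $C$ to all these edges together gives $m\leq|W\setminus C|$, a contradiction.

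Suppose $W\subseteq C$. As $C\in\KK$, some body is not contained in $C$. By Lemma \ref{lemma: invariance}(2) it lies in $B\setminus A$, and so $W\subseteq B$. The symmetric argument applies if $W\subseteq B$. Thus in either case $W\subseteq A$, and we may assume $X_1\subseteq B\setminus A$ and $X_2\subseteq C\setminus A$.

Let $\widehat A_1\strong B$ and $\widehat A_2\strong C$ be given by Lemma \ref{lemma: counting} for $P_1$ and $P_2$. The resolutions of the edges of $P_j$ are pendant in $\widehat A_j$, so any other resolution in $\widehat A_j$ is made of edges of $A$ and of $P_j$. Hence the substructure on $A\cup X_j$ consists of the edges of $A$, the edges of $P_j$, and the $Q$-edges on the frames of the resolutions that these form. It is therefore the same for $j=1,2$, up to isomorphism over $A$. By (K2), the edges of $P_j$ are basic in it, and $\widehat A_j$ arises from it by resolving some of them. Both $\widehat A_j$ satisfy (K3), so they are isomorphic over $A$ by Lemma \ref{lemma: resolving}(2). Since $B$ is primitive, $\widehat A_1=B$.
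\end{proof}

Call $N\in\KK$ \emph{rich} if, whenever $A\strong N$ and $A\strong B\in\KK$ with $B$ finite, $B$ embeds over $A$ as a self-sufficient subset of $N$. Adding an isolated vertex preserves membership in $\KK$. So by the proposition, the finite members of $\KK$ form an amalgamation class under $\strong$, and there is a countable rich structure $M$.

\begin{lemma}
\label{lemma: rich}
A structure $N\in\KK$ is rich if and only if it has infinite dimension and no primitive extension in $\KK$. In a rich structure $\acl=\cl$, and there is a unique non-algebraic $1$-type realized over each finite set.
\end{lemma}

\begin{proof}
Let $P$ be a pattern, and fix a base $W$ in $N$. Call a copy of $P$ over $W$ \emph{good} if its $Q$-edges have index at least $\|P^+\|$. This is a first order property. By (K4), a maximal family of good copies with disjoint bodies is finite. Let $A_{P,W}\strong N$ be a finite set containing $W$ and such a family. By maximality and Lemma \ref{lemma: invariance}(2), $A_{P,W}$ contains every good copy.

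Suppose $N$ is rich. It has infinite dimension, since structures without edges are in $\KK$. Let $N\cup X\in\KK$ be a primitive extension with pattern $P$ and base $W$. Then $A_{P,W}\cup X$ is self-sufficient in $N\cup X$, and so belongs to $\KK$. Embedding it in $N$ over $A_{P,W}$ gives a new good copy, which is impossible.

For the converse, it suffices to embed extensions of the two basic kinds. An isolated vertex over $A$ can be sent to any element outside $\cl(A)$. A primitive extension embeds by Proposition \ref{prop: amalgamation}, as otherwise $N$ would have a primitive extension in $\KK$.

Let $N$ be rich. If $I$ is finite and independent and $b\in\cl(I)$, then $b$ is reached from $I$ by a chain of primitive extensions. Each step is algebraic, since there are only finitely many good copies of its pattern. So $\cl\subseteq\acl$. The isomorphisms between finite self-sufficient subsets of $N$ form a back and forth system, and hence are elementary. Therefore, for finite $A\strong N$, the infinitely many elements outside $\cl(A)$ all have the same type over $A$. Passing to self-sufficient closures gives the remaining assertions.
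\end{proof}

\subsection{Strong minimality}

Let $M^*$ be a non-principal ultrapower of $M$ over $\omega$.

\begin{prop}
\label{prop: ultrapower}
$M^*$ is rich.
\end{prop}

\begin{proof}
There are finitely many isomorphism types of configurations of each weight, and admissibility of a copy of one of them is a first order property. So (K2) and (K4) are first order. So is (K3), which says that $i(e)\leq j$ if and only if $w(e)\leq j$, for every $j$. Given (K2), Lemma \ref{lemma: counting} shows that (K1) is equivalent to $|V(E)|\geq|E|$ for all admissible $E$. Hence $M^*\in\KK$. Similarly, a finite set $I$ is independent if and only if $|V(E)\setminus I|\geq|E|$ for all admissible $E$. So $M^*$ has infinite dimension.

By Lemma \ref{lemma: rich}, it remains to rule out a primitive extension $N=M^*\cup X$ in $\KK$. From such an extension we will produce one of $M$. Let $P$ be its pattern, and let $E\supseteq P$ be the set of all edges of $N$ not inside $M^*$.

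A copy of $\Gamma_{s,i}$ not contained in $M^*$ has all but at most $3s^2$ of its edges in $P$. By Lemma \ref{lemma: overlaps}(2) and (K2), these edges determine it. So there are finitely many such resolutions, and $E$ is finite. Fix $k\geq\|E\|(\|E\|+1)$ exceeding their indices.

Let $\bar a$ list the elements of $M^*$ that occur in $E$ or in these resolutions, and represent $\bar a$ by a sequence $(\bar a_t)_{t<\omega}$ in $M$. Let $N_t$ be the structure on $M\cup X$ with the edges of $M$ and the edges of $E$, where $\bar a_t$ replaces $\bar a$. The ultraproduct of the $N_t$ is $N$. By \L o\'s's theorem we can fix $t$ such that, identifying $\bar a_t$ with $\bar a$:
\begin{enumerate}[(a)]
\item the resolutions in $N_t$ not contained in $M$ are exactly the resolutions in $N$ not contained in $M^*$;
\item for each $Q$-edge $e\in E$ and each $j\leq k$, we have $w(e)\leq j$ in $N_t$ if and only if $w(e)\leq j$ in $N$;
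\item $N_t$ contains no admissible copy of $P_0^+$ for any pattern $P_0$ with $\|P_0^+\|\leq k$.
\end{enumerate}
Condition (a) is first order because such a resolution uses an edge of $E$, so only finitely many $\Gamma_{s,i}$ are involved. By (a), $N_t$ satisfies (K2), and its basic edges are those of $M$ together with $P$. So it is a primitive extension of $M$.

Let $N'$ be obtained by applying Lemma \ref{lemma: resolving}(2) to the $Q$-edges of $P$ in $N_t$. These edges are basic in $N$, so by (b) they have no witness of weight at most $k$ in $N_t$. Hence the new resolutions have index greater than $k$, and $N'$ and $N_t$ have the same admissible configurations of weight at most $k$. By Lemma \ref{lemma: resolving}(3), $N'$ is a primitive extension of $M$, and it satisfies (K1) and (K2). Condition (K3) holds for edges inside $M$ by Lemma \ref{lemma: invariance}, for edges of $P$ by construction, and for edges of $E\setminus P$ by (b).

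\medskip
\noindent\textbf{Claim.} $N'$ satisfies (K4).

\begin{proof}[Proof of claim]
Suppose $P_1,\dots,P_m$ form an admissible copy of $P_0^+$ with base $W$. By (c), $\|P_0^+\|>k$, so $m=\|P_0\|+1>\|E\|+1$. A vertex of $W$ lies on $m$ edges with the same symbol. But each symbol occurs on at most $|E|$ edges of $N'$ not inside $M$, because a resolution uses each symbol at most once. So $W\subseteq M$.

Since $M\in\KK$, Lemma \ref{lemma: invariance}(2) lets us assume that the body of $P_1$ is disjoint from $M$. Apply Lemma \ref{lemma: counting} to $P_1$ over $M$. As $N'$ is primitive, its basic edges not inside $M$ are exactly the basic edges of $P_1$ and the edges of the resolutions of the other members of $P_1$. Those other members have index greater than $k$, so they are newly resolved edges of $P$. It follows that $P_1$ is obtained from $P$ by replacing some of the newly resolved edges with the edges of their resolutions.

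Every $P_j$ is a copy of $P_1$ over $W$, so it contains resolutions of the same indices in the same places. Replace each of them by the $Q$-edge on its frame, which exists by (K2). This gives $m$ copies of $P$ with base $W$ and disjoint bodies, in which every $Q$-edge has index greater than $k$. Since $m>\|P\|+1$ and $\|P^+\|\leq k$, they include an admissible copy of $P^+$, contradicting (c).
\end{proof}

So $M$ has a primitive extension in $\KK$, which contradicts Lemma \ref{lemma: rich}.
\end{proof}

\begin{theorem}
\label{thm: existence}
For every $S\subseteq\set{3,4,\dots}$ there is a non-disintegrated flat strongly minimal set $M$, with $\acl(\emptyset)$ infinite, such that
\[
\alpha_r(M)=\begin{cases}\infty&\text{if }r\in S\cup\set{0,1,2},\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
The structure $M^*$ is $\omega$-saturated and rich. By Lemma \ref{lemma: rich}, there is a unique non-algebraic $1$-type over each finite set, so the theory of $M$ is strongly minimal. By the same lemma, $M$ has infinite dimension, and $G_M$ is represented by the basic edges. So $M$ is flat.

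A structure consisting of a single edge belongs to $\KK$, and so has a self-sufficient copy in $M$. The extra ternary symbol thus gives a circuit of size $3$. Each unary symbol gives a loop, and these loops are distinct by (K1). By Corollaries \ref{cor: triangles} and \ref{cor: lines}, $\alpha_0=\alpha_1=\alpha_2=\infty$.

Unary and ternary edges have dimension at most $2$. A basic $Q_s$-edge $e$ has dimension exactly $s-1$. Otherwise, the basic edges in its self-sufficient closure would form a witness for $e$, although $w(e)=i(e)=\infty$. So $\alpha_r=0$ for $r\notin S\cup\set{0,1,2}$.

For $r\in S$, richness extends every independent $r$-tuple to a basic $Q_{r+1}$-edge. A closed set of dimension $r$ has infinitely many bases, and each edge contains only finitely many of them. So $\alpha_r=\infty$.
\end{proof}

\begin{cor}
\label{cor: continuum}
There are exactly $2^{\aleph_0}$ geometric equivalence types of flat strongly minimal sets. The non-disintegrated types of finite arity are precisely those of $\GG_3,\GG_4,\dots$, and there are $2^{\aleph_0}$ types of unbounded arity.
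\end{cor}

\begin{proof}
There are only $2^{\aleph_0}$ countable geometries. The statement about finite arity follows from Theorem \ref{thm: localization}(2), invariance of the arity, and Theorem \ref{thm: existence} with $S=\set{3,\dots,n-1}$.

For an infinite $S\subseteq\set{4^k:k\geq1}$, let $M_S$ be given by Theorem \ref{thm: existence}. For $r\geq3$, the $r$-th entry of $\partial^i\ba(M_S)$ is non-zero exactly when $S$ meets $\set{r,\dots,r+i}$. So, with finitely many exceptions, $S$ is the set of positions in this sequence at which a non-zero entry is followed by a zero. By Theorem \ref{thm: localization}(3), if $M_S$ and $M_{S'}$ are equivalent, then $S$ and $S'$ differ by a finite set. Hence each equivalence type contains only countably many of the $M_S$.
\end{proof}

By Theorem \ref{thm: theory}, the pregeometries given by Theorem \ref{thm: existence} are all models of $T$, and elementary embeddability orders them as inclusion orders the sets $S$. The chain $\GG_3\prec\GG_4\prec\dots\prec\GG_\omega$ corresponds to the initial segments of $\set{3,4,\dots}$. By Theorem \ref{thm: generic}, these are all the pregeometries of non-disintegrated flat strongly minimal sets with $\acl(\emptyset)$ infinite, unless the following question, which we have not been able to settle, has a positive answer.

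\begin{question*}
Is there a non-disintegrated flat strongly minimal set $D$ with $\acl(\emptyset)$ infinite and $0<\alpha_r(D)<\infty$ for some $r$?
\end{question*}

\end{document}
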